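# Stinespring dilations with classical randomness: an asymptotically optimal environment

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction · 2 Randomised dilations · 3 Spaces of matrices · 4 Construction of the equipartition

## 1 Introduction

These notes strengthen the finite-dimensional Stinespring theorem by showing how far its environment can be shrunk when the dilation is drawn at random from a short list. The reader needs that theorem, as presented by Bény and Richter [1], together with some convexity and basic facts about Gaussian matrices.

For a channel from dimension $n$ to dimension $m$, the proof in [1] gives an environment of dimension at most $nm$, which is optimal for a single dilation. Extreme channels only need dimension $n$ [2]. Audenaert and Ruskai conjectured in 2007 that every channel is the mean of $m$ channels that need only dimension $n$ [3]. This holds for $n=1$ and for $m=2$ [3, 4]. Kumar and Wolf treat it as an equipartition problem and settle qubit inputs and further special cases [5], and there is numerical support in low dimensions [6]. For arbitrary channels, the results known to us give up one of the requirements. Massey obtains $m$ terms of Kraus rank at most $n$, but they need not preserve the trace [7]. Loewy obtains genuine channels, but uses up to $n^2$ of them when $m=n$ [8].

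We prove the conjecture asymptotically. **Every channel is exactly the mean of $m$ channels of Kraus rank $(1+o(1))n$**, as $n\to\infty$ with $m$ at least a fixed power of $\log n$. For $m=n$ the rank is at most $n+n^{12/13}\operatorname{polylog}n$. The number of terms, the equal weights and trace preservation are all exact. We do not remove the lower-order term, so the conjecture itself is not settled here.

## 2 Randomised dilations

### 2.1 Equipartitions of the environment

We write $\mathsf H_r$ for the Hermitian $r\times r$ matrices, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the norm of the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^\dagger B$. All spaces of matrices are real linear spaces. Throughout, $\ell=\log_2(4n)$, and $\kappa$ is an absolute constant that may grow from line to line.

**Definition 2.1.** Given a space $\mathcal S\subseteq\mathsf H_r$, we write $A\sim B$ if $A-B$ is orthogonal to $\mathcal S$. An **equipartition** of $X\ge0$ into $m$ parts is a decomposition $X=\sum_{j=1}^mX_j$ with $X_j\ge0$ and $X_j\sim X/m$.

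**Theorem 2.1 (Equipartition).** *If $\dim\mathcal S\le n^2$ and $r\le nm$, then $\mathbf 1_r$ has an equipartition into $m$ parts, each of rank at most*
$$
n+\frac{\ell^\kappa\,n}{\min(n,m)^{1/13}}.\tag{1}
$$

The proof is completed in Section 4. We first draw the consequence for channels.

**Theorem 2.2 (Randomised Stinespring).** *Let $\mathcal E$ be a channel with input dimension $n$ and Kraus rank at most $nm$, for instance any channel with output dimension $m$. Then $\mathcal E=\frac1m\sum_{j=1}^m\mathcal E_j$, where each $\mathcal E_j$ is a channel with a Stinespring environment of dimension at most (1).*

*Proof.* Take a dilation $V:\mathbb C^n\to\mathcal H_B\otimes\mathbb C^r$ with $r\le nm$, and let
$$
\mathcal S=\{\operatorname{Tr}_BV\rho V^\dagger:\rho\in\mathsf H_n\}.
$$
For $X\ge0$, the map $\mathcal E_X(\rho)=\operatorname{Tr}_E[(\mathbf 1\otimes X)V\rho V^\dagger]$ is completely positive, and its Kraus rank is at most $\operatorname{rank}X$. Moreover $\operatorname{Tr}\mathcal E_X(\rho)=\langle X,\operatorname{Tr}_BV\rho V^\dagger\rangle$ for Hermitian $\rho$. If $(X_j)$ is the equipartition of Theorem 2.1, the maps $\mathcal E_j=m\mathcal E_{X_j}$ therefore preserve the trace, and their mean is $\mathcal E$. ∎

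#### Example: Trading environment for randomness

Suppose that $\mathcal E$ has Kraus rank $r\ge n$ and that $k$ terms are allowed. Put $e=\max(n,\lceil r/k\rceil)$. The same argument with $(e,k)$ in place of $(n,m)$ gives terms of Kraus rank $(1+o(1))e$, as $e\to\infty$ with $k$ at least a fixed power of $\log e$.

No bound below $e$ holds for all channels of Kraus rank at most $r$. Indeed, the Kraus rank is subadditive, and the channel $\rho\mapsto\operatorname{Tr}(\rho)|0\rangle\langle0|$ is extreme with Kraus rank $n$. The trade-off is thus determined to first order.

#### Example: Frozen rows

Some excess over $n$ is unavoidable in Theorem 2.1. Let $r=nm$ and $s=\lfloor n/2m\rfloor$. Let $\mathcal S$ consist of the Hermitian matrices supported on the first $s$ rows and columns, so that $\dim\mathcal S\le2sr\le n^2$. Every part has the form $\frac1m\mathbf 1_s\oplus X_j'$, and so some part has rank at least $n+s(1-1/m)$. When $n\ge2m\ge4$, a proof of the exact conjecture must therefore use more than the dimension of $\mathcal S$.

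### 2.2 Splitting with extreme points

Convexity alone gives a constant multiple of $n$. The dimension count below is that of Barvinok and Pataki [9], and part (b) uses the connectedness of the one-skeleton of a convex body, in the spirit of Ref. [10].

**Lemma 2.1.** *Let $\dim\mathcal S\le n^2$, and let $X\ge0$ have rank at most $s$.*

*(a) For $0<\omega<1$ there are $X',X''\ge0$ with $X=X'+X''$ and $X'\sim\omega X$, of ranks at most $\omega s+n$ and $(1-\omega)s+n$.*

*(b) If $M$ is a power of two, then $X$ has an equipartition into $M$ parts of rank at most $n+1+s/M$.*

*Proof.* Replacing $\mathcal S$ by $X^{1/2}\mathcal SX^{1/2}$ on the range of $X$, we may assume $X=\mathbf 1_s$. Consider the matrices $0\le X'\le\mathbf 1$ satisfying $c$ linear equations. If $X'$ has $f$ eigenvalues in $(0,1)$, it can be perturbed within the corresponding $f\times f$ block. The smallest face containing it thus has dimension at least $f^2-c$.

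For (a), impose $X'\sim\omega\mathbf 1$ and $\operatorname{Tr}X'=\omega s$, and take an extreme point. Then $f^2\le n^2+1$, so $f\le n$. The eigenvalue $1$ occurs at most $\omega s$ times, and the eigenvalue $0$ at most $(1-\omega)s$ times.

For (b), it suffices to find two halves of rank at most $(s+n+1)/2$, and to iterate. This is trivial if $s\le n+1$. Otherwise let $\mathcal K=\{0\le X'\le\mathbf 1:X'\sim\mathbf 1/2\}$. Let $\mathcal K_0$ and $\mathcal K_1$ be the closed subsets on which the eigenvalue $0$, respectively $1$, has multiplicity at least $\lfloor(s-n)/2\rfloor$. We need a point of $\mathcal K_0\cap\mathcal K_1$.

On faces of dimension at most one we have $f\le n$, so these faces lie in $\mathcal K_0\cup\mathcal K_1$. The symmetry $X'\mapsto\mathbf 1-X'$ shows that both sets are non-empty. Let $\mathcal F$ be a face of minimal dimension meeting both. It has an extreme point in each, because a point of $\mathcal K_i$ is a mixture only of points of $\mathcal K_i$.

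Suppose $\dim\mathcal F\ge2$. The unit linear functionals on the directions of $\mathcal F$ form a connected sphere. Those maximised on $\mathcal F$ at a point of $\mathcal K_0$, and those maximised at a point of $\mathcal K_1$, form two non-empty closed sets covering this sphere. A functional in both sets exposes a smaller face meeting $\mathcal K_0$ and $\mathcal K_1$, a contradiction. Hence $\dim\mathcal F\le1$, so $\mathcal F$ is connected and covered by $\mathcal K_0$ and $\mathcal K_1$. These sets must intersect. ∎

By part (a), a matrix of rank at most $n(k+3)$ that is to be shared among $k\ge2$ parts splits into two such matrices, with $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ in place of $k$. Here we use that both weights are at most $2/3$. Continuing down to $k=1$ gives an equipartition of rank at most $4n$. If $m>n$, we may instead stop when $n/2\le k\le n$.

Consequently it is enough to obtain rank $n+\ell^\kappa\theta n$ under the assumptions
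$$
m\le n,\qquad r\le n(m+3),\qquad\theta:=m^{-1/13}\le\ell^{-a},\tag{2}
$$
where $a$ is an absolute constant as large as we wish. If the last assumption fails, the bound $4n$ suffices.

## 3 Spaces of matrices

### 3.1 Weights

We need to measure how strongly a set of constraints is concentrated on a few rows or columns.

**Definition 3.1.** A finite family $(C_i)$ of matrices has **row weight** $w=\|\sum_iC_iC_i^\dagger\|$ and **column weight** $w'=\|\sum_iC_i^\dagger C_i\|$. It is **normalised** if $C_x=\sum_ix_iC_i$ satisfies $\|C_x\|_2\le|x|$ for all real vectors $x$. The weights of a space are those of any orthonormal basis.

For Hermitian matrices the two weights agree. For a real matrix $J$, the family $C_i'=\sum_kJ_{ik}C_k$ satisfies
$$
\sum_iC_i'C_i'^\dagger\le\|J\|^2\sum_iC_iC_i^\dagger,\tag{3}
$$
and similarly for columns. We will use the following facts freely.

- A normalised family in a space has at most the weights of that space.
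- If $\|C_x\|_2\ge\delta|x|$, the span of $(C_i)$ has at most $\delta^{-2}$ times the weights of the family.
- Multiplying a family by contractions preserves normalisation and does not increase its weights.
- Say that a centred random matrix $Y$ has *covariance at most $\sigma^2$* if $\mathbb E\langle Z,Y\rangle^2\le\sigma^2\|Z\|_2^2$ for all $Z$. If such a $Y$ takes values in $\mathcal C$, then $\mathbb EYY^\dagger\le\sigma^2w(\mathcal C)$ and $\mathbb EY^\dagger Y\le\sigma^2w'(\mathcal C)$.

### 3.2 Rescaling

Weights can be made small by shrinking a few directions. The argument is a constrained form of operator scaling [11].

**Lemma 3.1.** *Let $\mathcal Q\subseteq\mathsf H_b$ and $\mathcal C\subseteq\mathbb C^{b\times b'}$ have dimension at most $n^2$, and let $\lambda,\lambda'>0$. There are $0\le S\le\mathbf 1_b$ and $0\le S'\le\mathbf 1_{b'}$ such that*
$$
w(S\mathcal QS)\le\lambda,\qquad w(S\mathcal CS')\le\lambda,\qquad w'(S\mathcal CS')\le\lambda',
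$$
$$
\operatorname{rank}(\mathbf 1-S^2)\le3n^2/\lambda,\qquad\operatorname{rank}(\mathbf 1-S'^2)\le n^2/\lambda'.
$$

*Proof.* Fix $\eta>0$. For $0<P\le\mathbf 1_b$ and $0<P'\le\mathbf 1_{b'}$, put $S=P^{1/2}$ and $S'=P'^{1/2}$. Equip $\mathcal Q$ and $\mathcal C$ with the quadratic forms
$$
\|SQS\|_2^2+\eta\|Q\|_2^2,\qquad\|SCS'\|_2^2+\eta\|C\|_2^2,
$$
whose determinants in fixed bases we call $\Delta_1$ and $\Delta_2$. The function
$$
\log\Delta_1+\log\Delta_2-\lambda\log\det P-\lambda'\log\det P'
$$
tends to infinity as $P$ or $P'$ becomes singular, so it has a minimum.

At the minimum, its gradient in $P$ is $-Y$, with $Y\ge0$ and $Y(\mathbf 1-P)=0$. Let $(Q_i)$ and $(C_i)$ be orthonormal bases for the two forms. Computing the gradient and multiplying by $S$ on both sides gives
$$
2\sum_i(SQ_iS)^2+\sum_i(SC_iS')(SC_iS')^\dagger=\lambda\mathbf 1-SYS.
$$
The left side is positive, at most $\lambda\mathbf 1$, and has trace at most $3n^2$. It has the eigenvalue $\lambda$ with multiplicity $\dim\ker Y\ge\operatorname{rank}(\mathbf 1-P)$. Hence this rank is at most $3n^2/\lambda$. The gradient in $P'$ gives the column bound and the second rank bound in the same way.

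Now let $\eta\to0$ along a sequence for which $S$ and $S'$ converge. The rank bounds pass to the limit. Choose elements of $\mathcal Q$ that are mapped to an orthonormal basis of the limiting space $S\mathcal QS$. Their Gram matrix for the first form tends to the identity, so (3) bounds the limiting weight by $\lambda$. The same applies to $\mathcal C$. ∎

### 3.3 Gaussian estimates

From now on, all matrix sizes and family lengths are bounded by a fixed power of $n$. For a non-negative random variable $Z$, we write
$$
Z\prec z\quad\text{if}\quad(\mathbb EZ^p)^{1/p}\le(p\ell)^\kappa z\ \text{ for all }p\ge1.
$$
Such bounds can be added and multiplied. They survive conditional expectations and maxima over polynomially many variables. Markov's inequality with $p=20\ell$ gives $Z\le\ell^\kappa z$ outside an event of probability $(4n)^{-20}$. We may therefore fix an outcome at which all the bounds in use hold. For deterministic quantities, $Z\prec z$ just means $Z\le\ell^\kappa z$.

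We rely on the following inequality [12, Theorem 1.5]. Let $Y$ be a $b\times b'$ sum of fixed matrices multiplied by independent standard Gaussians or signs, and let $v=\max(\|\mathbb EYY^\dagger\|,\|\mathbb EY^\dagger Y\|)$. Then $\Pr(\|Y\|\ge s)\le(b+b')e^{-s^2/2v}$. In particular,
$$
\|Y\|\prec\sqrt v.\tag{4}
$$

A *Gaussian matrix with $k$ columns* will have independent centred complex Gaussian entries of variance $1/k$. If it has $b$ rows, then $\mathbb EGG^\dagger=\mathbf 1$ and $\|G\|^2\prec1+b/k$.

**Lemma 3.2.** *Let $(C_i)_{i\le c}$ be normalised, with $w\le\lambda$ and $w'\le\lambda'$. Let $G$ be a Gaussian matrix with $k$ columns, where $1\le\lambda\le k$. Then*
$$
\sup_{|x|=1}\Big|\,\|C_xG\|_2^2-\|C_x\|_2^2\,\Big|\prec\sqrt{\lambda/k}.
$$
*The family $(C_iG)$ has row weight $\prec\lambda$ and column weight $\prec\lambda'+c/k$.*

*Proof.* Let $g_s$ be the columns of $\sqrt k\,G$, and put $Z_s=[C_1g_s,\dots,C_cg_s]$. Then $\mathbb EZ_sZ_s^\dagger\le\lambda$. The positive matrix $\mathbb EZ_s^\dagger Z_s$ has real part at most $\mathbf 1$, so its norm is at most $2$. Applying (4) to each $Z_s$, and to the matrix obtained by stacking them, gives
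$$
\|Z_s\|^2\prec\lambda,\qquad\Big\|\sum_sZ_s^\dagger Z_s\Big\|\prec k.
$$
The row weight of $(C_iG)$ is $\|\frac1k\sum_sZ_sZ_s^\dagger\|\prec\lambda$.

Its Gram matrix is $\frac1k\operatorname{Re}\sum_sZ_s^\dagger Z_s$. As in Ref. [13], we symmetrise with random signs and apply (4) conditionally. This bounds the deviation from the mean by the moments of
$$
\frac1k\max_s\|Z_s\|\,\Big\|\sum_sZ_s^\dagger Z_s\Big\|^{1/2}\prec\sqrt{\lambda/k}.
$$
Finally, the column weight is $\|A^{1/2}G\|^2$ with $A=\sum_iC_i^\dagger C_i$. Since $\|A\|\le\lambda'$ and $\operatorname{Tr}A\le c$, the last claim follows from (4). ∎

**Lemma 3.3.** *Let $(A_i)$ and $(A_i')$ be Hermitian families of weight at most $\lambda$, with $(A_i)$ normalised. Let $Y$ have centred jointly Gaussian real coordinates, covariance at most $\sigma^2$, and $\mathbb EYY^\dagger\le\sigma^2\mu$. Then*
$$
\Big\|\sum_i\langle A_i,YY^\dagger-\mathbb EYY^\dagger\rangle A_i'\Big\|\prec\sigma^2\sqrt{\lambda(\lambda+\mu)}.
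$$

*Proof.* By Jensen's inequality we may replace $\mathbb EYY^\dagger$ by $Y'Y'^\dagger$, with $Y'$ an independent copy. The matrices $Y_\pm=(Y\pm Y')/\sqrt2$ are again independent copies of $Y$, and the sum becomes $2\sum_i\langle A_iY_+,Y_-\rangle A_i'$.

Given $Y_+$, its coefficients are Gaussian with covariance at most $4\sigma^2\zeta^2$, where $\zeta=\sup_{|x|=1}\|A_xY_+\|_2$. By (3) and (4), its norm is conditionally $\prec\sigma\zeta\sqrt\lambda$.

Now $\zeta$ is the norm of the real Gaussian operator $x\mapsto A_xY_+$. Its two variance parameters are bounded through
$$
\mathbb E\|A_xY\|_2^2\le\sigma^2\mu|x|^2,\qquad\mathbb E\sum_i\langle Z,A_iY\rangle^2\le\sigma^2\sum_i\|A_iZ\|_2^2\le\sigma^2\lambda\|Z\|_2^2.
$$
Thus $\zeta\prec\sigma\sqrt{\lambda+\mu}$. ∎

### 3.4 Exact solutions of low rank

Constraints of small weight can be met exactly at small rank. The iteration below is modelled on the golfing scheme of Gross [14].

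**Lemma 3.4.** *Let $\mathcal L\subseteq\mathsf H_b$ have weight at most $\lambda$, where $\lambda\ge1$, and let $\frac12\le T\le\frac32$. There is $X\ge0$ with $X-T\perp\mathcal L$ and $\operatorname{rank}X\prec\lambda$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal L$. Let $s_0$ be a large constant multiple of $\ell$, and let $k$ be $\lambda$ times a large power of $\ell$, both rounded up. Starting from $T_0=T$, take independent Gaussian matrices $G_s$ with $k$ columns and set
$$
Y_s=T_s^{1/2}G_s,\qquad T_{s+1}=T_s-\Pi(Y_sY_s^\dagger-T_s).
$$
While $0\le T_s\le2$, Lemma 3.3 gives $\|T_{s+1}-T_s\|\prec\sqrt{\lambda/k}$. We can thus choose the outcomes so that each step has norm at most $1/(4s_0)$, and then $\frac14\le T_s\le\frac74$ for $s\le s_0$. Since $\Pi(Y_sY_s^\dagger+T_{s+1})=2\Pi T_s$, we get
$$
\Pi T=\Pi\Big(\sum_{s<s_0}2^{-s-1}Y_sY_s^\dagger+2^{-s_0}T_{s_0}\Big).
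$$

It remains to absorb the last term. Put $A=Y_0Y_0^\dagger$. We may also assume that $\|A\|$ is polynomially bounded and, by Lemma 3.2, that $\|HY_0\|_2^2\ge\frac14\|H\|_2^2$ for $H\in\mathcal L$. The operator $\mathcal J(H)=\Pi(HA+AH)$ on $\mathcal L$ satisfies $\langle H,\mathcal JH\rangle=2\|HY_0\|_2^2$, so $\|\mathcal J^{-1}\|\le2$.

For $s_0$ large enough, the map
$$
H\mapsto\mathcal J^{-1}\Pi\big(2^{1-s_0}T_{s_0}-HAH\big)
$$
sends the ball $\|H\|_2\le1/(4\|A\|)$ of $\mathcal L$ into itself. By Brouwer's theorem it has a fixed point $H$. Replacing $Y_0$ by $(\mathbf 1+H)Y_0$ absorbs the last term exactly, and the resulting sum has rank at most $s_0k$. ∎

## 4 Construction of the equipartition

Each part needs about $n$ columns for two different reasons. A small "heavy" subspace may carry all $n^2$ constraints. The remaining "light" directions number about $nm$ and must all be covered. We let the two tasks share the same columns, and then repair the resulting errors with few extra columns.

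We work under the assumptions (2), and set
$$
t=\lceil\theta n\rceil,\qquad\nu=\lceil n(m+3)/m\rceil,\qquad N=m\nu,\qquad d=\lceil\theta N\rceil.
$$
Since $m=\theta^{-13}\le n$, we have $\theta^{12}n\ge1$, and $d$ is of order $\theta^{-12}n$. None of the exponents $\kappa$ below depends on $a$. By choosing $a$ large, any quantity $\prec\theta$ becomes as small as we need.

### 4.1 Heavy and light directions

Apply Lemma 3.1 to $\mathcal S$ alone, with $\lambda=\theta^3n$. After padding with zero columns, this gives
$$
\mathbf 1_r=F_0F_0^\dagger+DD^\dagger,
$$
where $F_0$ has $R=\lceil3\theta^{-3}n\rceil$ columns, $D$ has $N$ columns, and $\mathcal Q=D^\dagger\mathcal SD$ has weight at most $\theta^3n$.

Apply the lemma again, to $\mathcal Q$ and $D^\dagger\mathcal SF_0$, with $\lambda=\theta^{12}n$ and $\lambda'=n/\theta$. With the resulting $S$ and $S'$, define
$$
F=F_0S',\qquad\mathcal Q'=S\mathcal QS,\qquad\mathcal C=SD^\dagger\mathcal SF.
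$$
Then $w(\mathcal Q')$ and $w(\mathcal C)$ are at most $\theta^{12}n$, and $w'(\mathcal C)\le n/\theta$. The matrix $\Sigma=F_0(\mathbf 1-S'^2)F_0^\dagger$ has rank at most $t$. We can write $\mathbf 1-S^2=KK^\dagger$, where $K$ has at most $3d$ columns. Altogether,
$$
\mathbf 1_r=\Sigma+FF^\dagger+D(KK^\dagger+S^2)D^\dagger.\tag{5}
$$

### 4.2 Reserves

We now set aside the directions that will be used for repairs. Take independent Gaussian matrices $G_0$ of size $R\times t$, and $G_1,G_2$ of size $N\times d$. Put
$$
\Gamma=\gamma G_0,\qquad\Theta=\sqrt\epsilon\,[G_1,G_2],\qquad\Xi=[K,S\Theta].
$$
We have $\|G_0\|^2\prec\theta^{-4}$ and $\|G_1\|^2,\|G_2\|^2\prec\theta^{-1}$. With $\gamma^2=\ell^{-\kappa}\theta^4/m$ and $\epsilon=\ell^{-\kappa}\theta$, we may therefore assume $m\Gamma\Gamma^\dagger\le\mathbf 1$ and $\Theta\Theta^\dagger\le\mathbf 1$. It follows that $\Xi\Xi^\dagger\le\mathbf 1$.

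**Lemma 4.1.** *The three Gaussian matrices can be fixed so that, in addition, the following hold.*

*(a) We have $\|\Xi^\dagger Q\Xi\|_2\ge\frac\epsilon2\|Q\|_2$ on $\mathcal Q$, and $\|\Theta^\dagger Q\Theta\|_2\ge\frac\epsilon2\|Q\|_2$ on $\mathcal Q'$. The spaces $\mathcal Q_1=\Xi^\dagger\mathcal Q\Xi$ and $\mathcal Q_2=\Theta^\dagger\mathcal Q'\Theta$ satisfy $w(\mathcal Q_1)\prec\theta n$ and $w(\mathcal Q_2)\prec\theta^{10}n$.*

*(b) We have $\|\Theta^\dagger C\Gamma\|_2\ge\frac12\gamma\sqrt\epsilon\,\|C\|_2$ on $\mathcal C$. The space $\mathcal C_1=\Theta^\dagger\mathcal C\Gamma$ satisfies $w(\mathcal C_1)\prec\theta^{12}n$ and $w'(\mathcal C_1)\prec n/\theta$.*

*Proof.* For (a), put $\Xi_1=[K,SG_1]$ and $\Xi_2=[K,SG_2]$, and take an orthonormal basis $(Q_i)$ of $\mathcal Q$. Lemma 3.2 for $(Q_iS)$ and $G_1$, together with $KK^\dagger+S^2=\mathbf 1$, shows that $\|Q\Xi_1\|_2^2$ is within $\frac18\|Q\|_2^2$ of $\|Q\|_2^2$.

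The family $(\Xi_1^\dagger Q_iS/\sqrt2)$ is then normalised, with row weight at most $\|\Xi_1\|^2\theta^3n\prec\theta^2n$. A second application, with $G_2$, gives $\|\Xi_1^\dagger Q\Xi_2\|_2\ge\frac12\|Q\|_2$. This matrix appears as a submatrix of $\Xi^\dagger Q\Xi$, with its blocks multiplied by factors at least $\epsilon$. This proves the first lower bound. The same argument without $K$ and $S$ applies to $\mathcal Q'$.

Since $\Xi$ and $\Theta$ are contractions, we obtain $w(\mathcal Q_1)\le4\epsilon^{-2}w(\mathcal Q)$ and $w(\mathcal Q_2)\le4\epsilon^{-2}w(\mathcal Q')$.

For (b), apply Lemma 3.2 to an orthonormal basis $(C_i)$ of $\mathcal C$ and to $G_0$. The family $(C_iG_0)$ has Gram matrix close to $\mathbf 1$, row weight $\prec\theta^{12}n$, and column weight $\prec n/\theta+n^2/t\prec n/\theta$.

Now apply the lemma to the adjoints of this family, divided by $\sqrt2$, and to $G'=[G_1,G_2]/\sqrt2$. The family $(G'^\dagger C_iG_0)$ again has Gram matrix close to $\mathbf 1$. Its column weight is $\prec n/\theta$, and its row weight is $\prec\theta^{12}n+n^2/d\prec\theta^{12}n$. ∎

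### 4.3 Shared columns

Let $M$ be the power of two in $[\theta^{-4},2\theta^{-4})$, and let $q=\lfloor m/(M+1)\rfloor$, which is of order $\theta^{-9}$. Divide the indices $1,\dots,m$ into $M$ groups of size $q$ and one group of size $m-Mq\in[q,2q]$. We write $q_g$ for the size of the group $g$, and put $h=n+\lceil10\theta n\rceil$.

We treat the heavy directions with Lemma 2.1, for the space $F^\dagger\mathcal SF$. Part (a) splits off the exceptional group, and part (b) divides the rest. This gives
$$
\mathbf 1_R-m\Gamma\Gamma^\dagger=\sum_gv_gv_g^\dagger,\tag{6}
$$
where the class of $Fv_gv_g^\dagger F^\dagger/q_g$ under $\sim$ does not depend on $g$. The ranks are at most $n+1+2R/M\le h$. Hence each $v_g$ can be taken to be a contraction with $h$ columns.

For the light directions we use Fourier modes. In $\mathbb C^{q_g}\otimes\mathbb C^h$, consider the orthonormal products of a non-constant Fourier vector with a standard basis vector. There are $(q_g-1)h\ge q_g\nu$ of them, and we select $q_g\nu$ for each group. Taking all the selected vectors as rows gives an $N\times mh$ matrix $[J_1,\dots,J_m]$ with
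$$
\sum_jJ_jJ_j^\dagger=\mathbf 1_N,\qquad\sum_{j\in g}J_j=0,\qquad\|J_j\|_2^2=\nu.\tag{7}
$$
Let $U$ be a Haar-random unitary on $\mathbb C^N$. Put $W_j=UJ_j$ and $S_0=(\mathbf 1-\Theta\Theta^\dagger)^{1/2}$. For $j\in g$, the shared columns are
$$
V_j=q_g^{-1/2}Fv_g+DSS_0W_j.
$$

The matrix $V_jV_j^\dagger$ contains heavy–light cross terms. We cancel them with the $t$ further columns
$$
V_j'=F\Gamma+DS\Theta B_j,
$$
where $B_j$ is the unique element of $\mathcal C_1$ such that
$$
\langle\Theta^\dagger C\Gamma,B_j\rangle=-q_g^{-1/2}\langle S_0Cv_g,W_j\rangle\qquad\text{for all }C\in\mathcal C.\tag{8}
$$
By Lemma 4.1(b), $B_j=\mathcal B_g(W_j)$ for a real linear map $\mathcal B_g$. Its norm with respect to $\|\cdot\|_2$ is at most $\beta$, where
$$
\beta^2=\frac4{\gamma^2\epsilon q}\prec\theta^{-9}.
$$
Linearity and (7) give $\sum_{j\in g}W_j=0$ and $\sum_{j\in g}B_j=0$.

### 4.4 Remaining errors

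The errors that are left can be represented by small matrices on the reserve.

**Lemma 4.2.** *One can choose $U$ so that $\|\sum_jB_jB_j^\dagger\|\prec\theta^3$, and so that there are $E_j\in\mathsf H_{2d}$ with $\|E_j\|\prec\theta/m$ and*
$$
\langle\Theta^\dagger Q\Theta,E_j\rangle=\langle\Theta^\dagger Q\Theta,B_jB_j^\dagger\rangle+\big\langle S_0QS_0,\,W_jW_j^\dagger-\tfrac1m\mathbf 1\big\rangle\qquad\text{for all }Q\in\mathcal Q'.\tag{9}
$$

*Proof.* We realise $U$ through the polar decomposition $G=U|G|$ of an $N\times N$ Gaussian matrix. The two factors are independent, and the law of $|G|$ is invariant under unitary conjugation. Thus $\mathbb E|G|=\tau\mathbf 1$. From $\mathbb E|G|^2=\mathbf 1$ and $\mathbb E|G|^4=2\cdot\mathbf 1$, Hölder's inequality gives $\tau^2\ge\frac12$.

Put $Y_j=\mathcal B_g(GJ_j)$, so that $\mathbb E[Y_j\mid U]=\tau B_j$. The block row $[Y_1,\dots,Y_m]$ is Gaussian, with covariance at most
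$$
\sigma^2:=\beta^2/N\prec\theta^{-9}/(nm).
$$
It lies in a space of row weight $m\,w(\mathcal C_1)$ and column weight $w'(\mathcal C_1)$. By (4), its squared norm is
$$
\prec\sigma^2\big(m\theta^{12}n+n/\theta\big)\prec\theta^3.
$$
Conditioning on $U$ proves the first claim.

We next represent the first term on the right of (9). We have
$$
\mathbb E[Y_jY_j^\dagger\mid U]=\tau^2B_jB_j^\dagger+\Omega_j,\qquad\Omega_j=\mathbb E[(Y_j-\tau B_j)(Y_j-\tau B_j)^\dagger\mid U].
$$
The map $G\mapsto|G|$ is $\sqrt2$-Lipschitz for $\|\cdot\|_2$ [15]. By the Gaussian Poincaré inequality, $Y_j-\tau B_j$ therefore has conditional covariance at most $\sigma^2$. Hence $\Omega_j$, like $\mathbb EY_jY_j^\dagger$, has norm at most $\sigma^2w(\mathcal C_1)\prec\theta^3/m$.

Let $\Pi$ be the orthogonal projection onto $\mathcal Q_2$, and define
$$
E_j'=\tau^{-2}\Big(\mathbb E\big[\Pi(Y_jY_j^\dagger-\mathbb EY_jY_j^\dagger)\mid U\big]+\mathbb EY_jY_j^\dagger-\Omega_j\Big).
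$$
Then $\Pi E_j'=\Pi(B_jB_j^\dagger)$. Lemma 3.3, with an orthonormal basis of $\mathcal Q_2$ for both families, gives $\|E_j'\|\prec\sigma^2\theta^{10}n\prec\theta/m$.

For the second term, unitary invariance gives
$$
\mathbb E\,|G|A|G|=\alpha A+(1-\alpha)\frac{\operatorname{Tr}A}N\mathbf 1.
$$
Taking the trace of this linear map in $A$ shows that $\alpha=(\mathbb E(\operatorname{Tr}|G|)^2-1)/(N^2-1)\ge\frac13$. With $A=J_jJ_j^\dagger$ we obtain
$$
\mathbb E\big[GJ_jJ_j^\dagger G^\dagger-\tfrac1m\mathbf 1\mid U\big]=\alpha\big(W_jW_j^\dagger-\tfrac1m\mathbf 1\big).
$$
Choose $Q_i\in\mathcal Q'$ such that the matrices $\Theta^\dagger Q_i\Theta$ form an orthonormal basis of $\mathcal Q_2$, and put
$$
E_j''=\sum_i\big\langle S_0Q_iS_0,\,W_jW_j^\dagger-\tfrac1m\mathbf 1\big\rangle\,\Theta^\dagger Q_i\Theta.
$$
By Lemma 4.1(a), the family $(\frac\epsilon2S_0Q_iS_0)$ is normalised and has weight at most $w(\mathcal Q')$. We apply Lemma 3.3 to $GJ_j$, which has covariance at most $1/N$ and $\mu=\nu$, and condition on $U$. This gives
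$$
\|E_j''\|\prec\frac1{\epsilon N}\sqrt{\theta^{10}n\cdot n}\prec\theta^4/m.
$$
Take $E_j=E_j'+E_j''$, and fix an outcome at which all these bounds hold. ∎

### 4.5 Assembling the parts

*Proof of Theorem 2.1.* Let $b\le5d$ be the number of columns of $\Xi$. We regard $E_j$ and $B_jB_j^\dagger$ as elements of $\mathsf H_b$ that vanish outside the block of $S\Theta$, and define
$$
T_j=\frac1m\mathbf 1-E_j+\frac1m\sum_i(E_i-B_iB_i^\dagger).
$$
Then $\sum_jT_j=\mathbf 1-\sum_jB_jB_j^\dagger$. By Lemma 4.2, $\|mT_j-\mathbf 1\|\le\frac12$.

Consider the space
$$
\mathcal L=\Big\{\bigoplus_{j=1}^m(A+Q_j):A\in\mathsf H_b,\ Q_j\in\mathcal Q_1\Big\}.
$$
It is the orthogonal sum of $\{\bigoplus_jA\}$, which has weight $b/m$, and of $\{\bigoplus_jQ_j:\sum_jQ_j=0\}$, which has weight at most $w(\mathcal Q_1)$. Hence $w(\mathcal L)\prec\theta n$.

Apply Lemma 3.4 to $\bigoplus_jmT_j$, and divide the diagonal blocks of the result by $m$. We obtain matrices $\tilde T_j\ge0$ such that
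$$
\operatorname{rank}\tilde T_j\prec\theta n,\qquad\sum_j\tilde T_j=\sum_jT_j,\qquad\tilde T_j-T_j\perp\mathcal Q_1.
$$
Our parts are
$$
X_j=\frac1m\Sigma+V_jV_j^\dagger+V_j'V_j'^\dagger+D\,\Xi\,\tilde T_j\,\Xi^\dagger D^\dagger.
$$
They are positive, and their rank is at most $t+h+t+\operatorname{rank}\tilde T_j\le n+\ell^\kappa\theta n$.

Let us compute their sum. The cross terms vanish, because $W_j$ and $B_j$ sum to zero in each group. By (6), the heavy terms add up to $\Sigma+FF^\dagger$. The light terms add up to $D(\cdot)D^\dagger$ applied to
$$
SS_0^2S+S\Theta\Big(\sum_jB_jB_j^\dagger\Big)\Theta^\dagger S+\Xi\Big(\mathbf 1-\sum_jB_jB_j^\dagger\Big)\Xi^\dagger=S^2+KK^\dagger.
$$
Equation (5) now gives $\sum_jX_j=\mathbf 1_r$.

Finally, let $H\in\mathcal S$, and put $C=SD^\dagger HF$ and $Q=D^\dagger HD$. The heavy contribution to $\langle H,X_j\rangle$ does not depend on $j$, by the choice of the $v_g$. The cross terms contribute
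$$
2q_g^{-1/2}\langle S_0Cv_g,W_j\rangle+2\langle\Theta^\dagger C\Gamma,B_j\rangle,
$$
which vanishes by (8). By (9) applied to $SQS$, the light terms contribute
$$
\tfrac1m\operatorname{Tr}(S_0SQSS_0)+\langle\Xi^\dagger Q\Xi,\,E_j+T_j\rangle,
$$
and $E_j+T_j$ does not depend on $j$.

The $m$ numbers $\langle H,X_j\rangle$ are thus equal, and their sum is $\operatorname{Tr}H$. Hence $X_j\sim\mathbf 1/m$. Together with the reduction to (2), this proves Theorem 2.1, and with it Theorem 2.2. ∎

## References

1. C. Bény and F. Richter, *Algebraic approach to quantum theory: a finite-dimensional guide*, arXiv:1505.03106.
2. M.-D. Choi, *Completely positive linear maps on complex matrices*, Linear Algebra Appl. 10 (1975).
3. M. B. Ruskai, *Some open problems in quantum information theory*, arXiv:0708.1902, Section 2 (joint with K. Audenaert).
4. M. B. Ruskai, S. Szarek and E. Werner, *An analysis of completely-positive trace-preserving maps on $M_2$*, Linear Algebra Appl. 347 (2002).
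5. N. Kumar and M. M. Wolf, *The Ruskai–Audenaert conjecture & equipartitions of positive operators*, preprint (cited from memory; not used in the proofs).
6. D.-S. Wang, *Convex decomposition of dimension-altering quantum channels*, arXiv:1510.01040.
7. P. Massey, *Non-commutative Schur–Horn theorems and extended majorization for hermitian matrices*, arXiv:0712.2246, Proposition 4.9.
8. R. Loewy, *On faces of the set of quantum channels*, arXiv:1609.05890, Corollary 1.1.
9. A. Barvinok, *Problems of distance geometry and convex properties of quadratic maps*, Discrete Comput. Geom. 13 (1995); G. Pataki, *On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues*, Math. Oper. Res. 23 (1998).
10. D. G. Larman and C. A. Rogers, *Paths in the one-skeleton of a convex body*, Mathematika 17 (1970).
11. A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, *Operator scaling: theory and applications*, arXiv:1511.03730.
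12. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
13. M. Rudelson, *Random vectors in the isotropic position*, J. Funct. Anal. 164 (1999).
14. D. Gross, *Recovering low-rank matrices from few coefficients in any basis*, IEEE Trans. Inf. Theory 57 (2011).
15. H. Araki and S. Yamagami, *An inequality for Hilbert–Schmidt norm*, Commun. Math. Phys. 81 (1981).
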